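\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\VEV}[1]{\left\langle #1\right\rangle}
\newcommand{\ep}{\epsilon}

\title{\bf Trinification with Anomalous $U(1)_A$ Symmetry:\\
Natural Coupling Unification and a Stable Proton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a supersymmetric $SU(3)^3\times U(1)_A$ model with an exact
cyclic symmetry, and hence one $SU(3)$ gauge coupling. It contains only
${\bf 27}$, $\overline{\bf 27}$ and singlet fields, and every allowed
operator is included. For generic coefficients it has a vacuum whose massless
spectrum is exactly that of the MSSM. The effective charges of the two Higgs
doublets add up to zero, so all powers of the flavor expansion parameter
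cancel from the one-loop unification conditions. Earlier models of this kind
need a negative sum and compensate for it by adjusting coefficients. The same
charges give hierarchical fermion masses and a neutrino mass scale of the
observed order. An unbroken discrete symmetry makes the proton stable.
\end{abstract}

\section{Introduction}

An anomalous $U(1)_A$ symmetry \cite{GS} makes it possible to define a
supersymmetric unified theory by its symmetry and field content alone, with
all allowed operators present at order one \cite{M,BM}. The charges then fix
the symmetry breaking scales, the superheavy masses and the Yukawa hierarchies
\cite{FN}. Maekawa and Shafi \cite{MS} applied this idea to
$SU(3)_C\times SU(3)_L\times SU(3)_R$, where no adjoint Higgs field is needed.
They noted two difficulties. They did not find $E_6$-symmetric Higgs charges
without extra massless fields, so no symmetry relates their three gauge
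couplings. They also needed coefficients ranging from $\lambda$ to
$\lambda^{-1}$, with $\lambda=0.22$, to make the couplings meet.

The second difficulty is common to this class of models. Maekawa and Yamashita
\cite{MY} showed that, for $SU(5)$-symmetric charges, one-loop unification
without such adjustments requires
\begin{equation}
\Lambda\sim2\times10^{16}\ {\rm GeV},\qquad m\equiv\tilde h_u+\tilde h_d=0 .
\label{cond}
\end{equation}
Here $\Lambda$ is the cutoff and $\tilde h_{u,d}$ are the effective charges of
the Higgs doublets of the minimal supersymmetric standard model (MSSM). They
also found that dimension five proton decay requires $m\le-3$. The model of
Ref.~\cite{MS} has $m=-17/2$. More recently, Maekawa and Tanii \cite{MT}
pointed out that in $SO(10)$ the value $m=0$ allows a large Higgs mass, and
that values near zero make the neutrinos too light. Their solutions introduce
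small coefficients for selected operators.

In this paper we give a model with $m=0$ and no small coefficients. As far as
we know, it is the first of its class with this property. It has four
features.
\begin{enumerate}
\item All charges respect $E_6$, and the cyclic symmetry of trinification
\cite{RGG} is exact.
\item For generic coefficients only the MSSM remains massless, to all orders
in $1/\Lambda$.
\item The one-loop threshold corrections that depend on the expansion
parameter are the same for the three gauge couplings.
\item The heaviest neutrino has a mass of the observed order, and baryon
number is conserved modulo three.
\end{enumerate}
The main new step is that singlets break the cyclic symmetry and slide so as
to cancel a mass term in the colorless part of a Higgs ${\bf 27}$ only.
Moreover, $H_uH_d$ is not invariant under $SU(3)^3$, so holomorphy can forbid
its mass even at $m=0$.

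Several ingredients are known. We use the sliding singlet mechanism
\cite{slide}, an alignment sector of the Barr--Raby type \cite{BR}, and the
effective charges of Ref.~\cite{MY}. An extra matter multiplet plays the role
of the ${\bf 10}$ in Ref.~\cite{M}. The discrete phases are those found in the
$\mathbb C^3/Z_3$ quiver in Ref.~\cite{GRW}. Light doublets and a practically
stable proton were obtained in $SU(3)^3$ in Refs.~\cite{DS,LP}. The model of
Ref.~\cite{LP} also uses complete ${\bf 27}$'s, but its parities break the
cyclic symmetry explicitly, and the equality of the gauge couplings is assumed.
A cyclic model with perturbative baryon number conservation, based on adjoint
fields and a family $SU(3)$, is given in Ref.~\cite{SHUT}.

\section{Matter sector}

We first specify the symmetry. Let $(g_1,g_2,g_3)=(g_L,g_R,g_C)$ be $U(3)$
matrices with $(\det g_k)^3=1$. They form $SU(3)^3$ extended by discrete
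phases. A ${\bf 27}$ consists of three matrices $X^{(k)}$, and a
$\overline{\bf 27}$ of three matrices $\bar X^{(k)}$, with $k$ taken modulo 3.
There are also three triples of singlets, $Z_k$, $Y_k$ and $Y'_k$. They
transform as
\begin{equation}
X^{(k)}\to g_kX^{(k)}g_{k+1}^{-1},\quad
\bar X^{(k)}\to g_{k+1}\bar X^{(k)}g_k^{-1},\quad
Y_k\to\frac{\det g_k}{\det g_{k+1}}\,Y_k ,
\end{equation}
while $Z_k$ and $Y'_kY_k$ are invariant. We further impose the cyclic
permutation $k\to k+1$ and the $U(1)_A\times Z_2$ of Table I. Lowercase letters
denote $U(1)_A$ charges, and we set $\Lambda=1$.

\begin{center}
Table I. The fields, with their $U(1)_A$ charges and $Z_2$ parities.
Here $(n_1,n_2,n_3)=(5,3,0)$.\\[2mm]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
 & matter & Higgs with VEV & Higgs without VEV\\ \hline
${\bf 27}$ & $\Psi_i\,(n_i+\frac16,+)$ & $\Phi\,(-\frac13,+)$ & $\Phi'\,(\frac{11}3,+)$\\
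 & $T\,(\frac{43}6,-)$ & $C\,(-\frac{16}3,-)$ & $C'\,(-\frac43,-)$\\ \hline
$\overline{\bf 27}$ & $\bar T\,(-\frac16,-)$ & $\bar\Phi\,(-\frac53,+)$ & $\bar\Phi'\,(\frac43,+)$\\
 & & $\bar C\,(\frac{10}3,-)$ & $\bar C'\,(\frac{22}3,-)$\\ \hline
${\bf 1}$ & & $Z_k\,(-1,+)$, $Y_k\,(-1,+)$ & $Y'_k\,(4,+)$\\ \hline
\end{tabular}
\end{center}

The charges of the ${\bf 27}$'s and $\overline{\bf 27}$'s add up to
$\sum x=45/2$. The three mixed $SU(3)^2U(1)_A$ anomalies all equal $3\sum x$,
so one Green--Schwarz term cancels them. We treat the Green--Schwarz couplings
to $U(1)_A$ and to gravity as independent parameters, and do not attempt a
string embedding.

It is convenient to use $SU(5)$ names. A ${\bf 27}$ contains a
${\bf 10}=(q,u^c,e^c)$, a ${\bf 5}$ called $U$, two $\bar{\bf 5}$'s called $D$
and $L$, and two singlets $N$ and $S$. With the subscripts 2 and 3 marking
doublets and triplets,
\begin{equation}
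X^{(1)}=\begin{pmatrix}U_2&D_2&L_2\\ e^c&N&S\end{pmatrix},\qquad
X^{(2)}=\begin{pmatrix}u^c\\ L_3\\ D_3\end{pmatrix},\qquad
X^{(3)}=\begin{pmatrix}q&U_3\end{pmatrix}.
\end{equation}
The ${\bf 10}$, $L$ and $N$ form the ${\bf 16}$ of $SO(10)$. Barred letters
denote the conjugate components of a $\overline{\bf 27}$. From now on a
subscript indicates the parent multiplet.

Section 4 shows that there is a supersymmetric vacuum whose only nonzero vacuum
expectation values (VEVs) are
\begin{equation}
v=\VEV{S_\Phi},\quad \bar v=\VEV{\bar S_{\bar\Phi}},\quad
w=\VEV{N_C},\quad \bar w=\VEV{\bar N_{\bar C}},\quad \VEV{Z_k},\quad \VEV{Y_1}.
\label{vev}
\end{equation}
All of them are proportional to $\ep\equiv\VEV{Z_1}$. They preserve the
standard model group and three discrete symmetries:
\begin{enumerate}
\item Matter parity $R=e^{6\pi iQ_A}$, under which only $\Psi_i$, $T$ and
$\bar T$ are odd.
\item The parity $P$, which is the $Z_2$ of Table I times
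$g_L=g_R=\diag(-1,-1,1)$. The latter transformation changes the sign of every
${\bf 16}$ and $\overline{\bf 16}$.
\item The transformation $g_C=e^{2\pi i/9}$.
\end{enumerate}

Following Ref.~\cite{MY}, we define effective charges $\tilde x=x+V$. Here $V$
is the generator with components $\frac1{15}\diag(-11,-11,22)$ in $SU(3)_L$ and
$\frac1{15}\diag(11,-43,32)$ in $SU(3)_R$. It is constant on $SU(5)$
multiplets:
\begin{equation}
\begin{array}{c|cccccc}
 &{\bf 10}&U&D&L&N&S\\ \hline
15V&11&-22&32&-43&65&-10
\end{array}
\label{V}
\end{equation}
Every field in (\ref{vev}) has $\tilde x=-1$. Since the superpotential $W$ is
invariant, any derivative of $W$ at the vacuum is a homogeneous polynomial in
the VEVs:
\begin{equation}
\VEV{\frac{\partial^nW}{\partial X_1\cdots\partial X_n}}
=\ep^{\,\tilde x_1+\cdots+\tilde x_n}\times(\text{a number independent of }\ep).
\label{scale}
\end{equation}
In particular, each mass or coupling receives contributions from finitely many
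operators.

Some of these numbers vanish. The polynomial must also balance the two broken
Cartan charges and the phase under $g_L=\diag(\omega^2,\omega^2,1)$, where
$\omega=e^{2\pi i/3}$. A doublet mass must therefore contain the factor
\begin{equation}
\begin{array}{c|ccc}
 &D&L&\bar U\\ \hline
U&vY_1^2&wY_1^2&1\\
\bar D&1&\bar vw&\bar vY_1\\
\bar L&v\bar w&1&\bar wY_1
\end{array}
\label{rule}
\end{equation}
For triplets the powers of $Y_1$ are omitted. What remains is a polynomial in
$Z_k$, $\bar vv$, $\bar ww$ and $Y_1^3$, whose charges are $-1$, $-2$, $-2$ and
$-3$. We call the $U(1)_A$ charge of the bilinear times the factor
(\ref{rule}) its \emph{excess}. A mass term with negative excess vanishes to
all orders.

We call a property \emph{generic} if it holds for all coefficients outside a
proper algebraic subset. Section 4 proves the following criterion. If a
polynomial in the coefficients and VEVs is nonzero at one solution of the
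vacuum equations, for any one choice of coefficients, then it is generically
nonzero. Section 4 also gives a \emph{reference point} of the Higgs sector,
where
\begin{equation}
v=\bar v=w=\bar w=Y_1=Z_1=\ep,\quad Z_2=Z_3=0,\quad H_u=U_\Phi,\quad H_d=D_\Phi .
\label{ref}
\end{equation}

We can now find the matter spectrum. In explicit operators we omit the
superscript $(1)$, and we write
$[ABC]=\varepsilon_{abc}\varepsilon^{\alpha\beta\gamma}
A^a{}_\alpha B^b{}_\beta C^c{}_\gamma$ and $z_n=\sum_kZ_k^n$. Consider the
allowed terms
\begin{align}
W_M={}&z_7\Tr\bar TT+\Tr\big(T^{(3)}C\Psi_3^{(2)}\big)+Y_1^2[T\Psi_3C]\nonumber\\
&+A_{ij}\Tr\big(\Psi_i^{(3)}\Phi\Psi_j^{(2)}\big)
+\tfrac12E_{ij}Y_1^2[\Psi_i\Psi_j\Phi]\nonumber\\
&+\tfrac12M_{ij}\Tr(\bar C\Psi_i)\Tr(\bar C\Psi_j)
+\tfrac12M'_{ij}\Tr(\bar\Phi\Psi_i)\Tr(\bar\Phi\Psi_j)+\text{cyclic}.
\label{WM}
\end{align}
Each term is understood to be multiplied by the power of $Z_1$ that makes it
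neutral. For $A$, $E$, $M$ and $M'$ these powers are $n_i+n_j$ plus $0$, $-2$,
$7$ and $-3$. Thus only $E_{33}$ and $M'_{33}$ must vanish. At the reference
point we take $A=M=1$, and $E=M'$ antidiagonal with unit entries.

The matrices $A$ and $E$ then pair $U_{\Psi_i}$ with $D_{\Psi_j}$, while $M$
and $M'$ give masses to $N_{\Psi_i}$ and $S_{\Psi_i}$. The first line of
(\ref{WM}) pairs $T$ with $\bar T$, except that the partner of $U_T$ is a
combination of $\bar U_{\bar T}$ and $L_{\Psi_3}$. Only three copies of
${\bf 10}+\bar{\bf 5}$ are left. This is the minimum allowed by chirality, so
by the criterion it is the generic spectrum.

For general coefficients the light ${\bf 10}$'s are those of $\Psi_i$, since
$P$ forbids mixing with $T$. The light $\bar{\bf 5}$'s lie in the $P$-odd
sector, whose ${\bf 5}$'s are $U_T$ and $\bar D_{\bar T}$. The excesses of
$\bar D_{\bar T}L_{\Psi_i}$ and $\bar D_{\bar T}\bar U_{\bar T}$ are at most
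$n_i-7$ and $-2$. Hence $\bar D_{\bar T}$ pairs only with $D_T$. The remaining
fields $L_{\Psi_1}$, $\bar U_{\bar T}$, $L_{\Psi_2}$ and $L_{\Psi_3}$ have
effective charges $\frac{23}{10}$, $\frac{13}{10}$, $\frac3{10}$ and
$-\frac{27}{10}$. By (\ref{scale}), $U_T$ pairs mainly with the last. Up to
coefficients, the light modes are
\begin{equation}
\bar{\bf 5}_1=L_{\Psi_1}+\ep^5L_{\Psi_3},\qquad
\bar{\bf 5}_2=\bar U_{\bar T}+\ep^4L_{\Psi_3},\qquad
\bar{\bf 5}_3=L_{\Psi_2}+\ep^3L_{\Psi_3}.
\label{light5}
\end{equation}
Including the Higgs doublets found in Section 4, the light fields have the
effective charges
\begin{equation}
{\bf 10}_i:\ (5,3,0)+\tfrac9{10},\qquad
\bar{\bf 5}_i:\ (2,1,0)+\tfrac3{10},\qquad
\tilde h_u=-\tfrac95,\qquad\tilde h_d=\tfrac95 .
\label{eff}
\end{equation}
Thus $m=0$. Equation (\ref{scale}) also applies to tree-level exchange, in
which the charges of the internal lines cancel. It gives
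\begin{gather}
Y_u\sim\begin{pmatrix}\ep^{10}&\ep^8&\ep^5\\ \ep^8&\ep^6&\ep^3\\ \ep^5&\ep^3&1\end{pmatrix},
\qquad
Y_d,\ Y_e^T\sim\ep^3\begin{pmatrix}\ep^7&\ep^6&\ep^5\\ \ep^5&\ep^4&\ep^3\\ \ep^2&\ep&1\end{pmatrix},
\nonumber\\
M_\nu\sim\frac{\VEV{H_u}^2}{\ep^3\Lambda}
\begin{pmatrix}\ep^4&\ep^3&\ep^2\\ \ep^3&\ep^2&\ep\\ \ep^2&\ep&1\end{pmatrix}.
\label{yuk}
\end{gather}

We must check that holomorphy imposes no zeros or relations on the coefficients
in (\ref{yuk}). Add to (\ref{WM}) the operators
\begin{equation}
\begin{array}{ll}
\Tr\big(\Psi_i^{(3)}\Phi\bar CC\Psi_j^{(2)}\big),\qquad&
\Tr\big(\Psi_i^{(3)}\Phi\bar C\bar T^{(3)}\big),\\[1mm]
Y_1^2[(\Phi\bar\Phi\Psi_i)\Psi_j\Phi],&
\Tr\big(\Psi_i\bar T\Phi\bar C\big),
\end{array}
\qquad j=1,2 .
\end{equation}
Those on the left have charges $n_i+n_j-2$ and $n_i+n_j-4$, and those on the
right have charge $n_i+3$. All are allowed, except the lower left one for
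$(i,j)=(3,2)$. None of them changes the superheavy masses. The matrix $A$ sets
$Y_u$, and the upper row then shifts each entry of $Y_d$ independently. The
lower row and $E_{32}$ do the same for $Y_e$. The neutrino Dirac matrix is
invertible at the reference point because $E$ is, so $M$ sets $M_\nu$ through
the seesaw formula. The coefficients therefore fill a dense set of values, and
(\ref{yuk}) is the generic form.

The flavor charges in (\ref{eff}) are those of the hierarchical model of
Ref.~\cite{AFMM}, which compared them with data using random coefficients. For
$\ep=0.35$, $\VEV{H_u}\simeq174$ GeV and $\Lambda=2\times10^{16}$ GeV, the
order-of-magnitude estimates are listed in Table II. The neutrino mass scale is
large enough because $\bar c-c$ is large. In the $SO(10)$ models of
Ref.~\cite{MT} this option is limited by the need to protect the adjoint VEV,
and there is no such constraint here.

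\begin{center}
Table II. Estimates with all coefficients and running factors set to one.\\[2mm]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 &$V_{us}$&$V_{cb}$&$V_{ub}$&$\sin\theta_{12,23}$&$\sin\theta_{13}$&$m_{\nu_2}/m_{\nu_3}$&$m_{\nu_3}$ (eV)\\ \hline
estimate&0.12&0.043&0.005&0.35&0.12&0.12&0.035\\
observed&0.22&0.041&0.004&0.55, 0.7&0.15&0.17&0.05\\ \hline
\end{tabular}
\end{center}

\section{SUSY breaking and FCNC}

We do not specify how supersymmetry is broken. This section contains estimates
only, and the other sections do not depend on it.

The K\"ahler operator $Y_1^\dagger\det\Phi+\text{cyclic}$ is invariant, and it
contains $\ep^2H_uH_d$. The Giudice--Masiero mechanism \cite{GM} therefore
gives $\mu\sim\ep^2m_{3/2}$ without additional fields. The sliding singlets are
superheavy, because they are fixed by $F$-terms containing the large VEV $v$.
As in the $SU(6)$ and $E_6$ models of Ref.~\cite{slide}, soft terms shift them
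only slightly and do not destabilize the doublet mass.

The two lighter right-handed down quarks come from different multiplets. The
partial suppression of flavor changing neutral currents (FCNC) found in
Ref.~\cite{MS} is therefore absent. If $\Delta$ is the relative splitting of
the squark masses squared, then $(\delta^D_{12})_{LL}\sim\ep^2\Delta$ and
$(\delta^D_{12})_{RR}\sim\ep\Delta$. The kaon mixing bound \cite{GGMS}
\begin{equation}
\sqrt{|{\rm Re}\,(\delta^D_{12})_{LL}(\delta^D_{12})_{RR}|}
\le2.8\times10^{-3}\,\frac{\tilde m_q}{500\ {\rm GeV}}
\end{equation}
gives $\tilde m_q\gtrsim40\,\Delta$ TeV, and large phases strengthen it. The
sfermions must be heavy or nearly degenerate.

\section{Higgs sector}

We first derive the vacuum (\ref{vev}). The $F$-term of a field vanishes
automatically unless that field is invariant under the unbroken symmetries
listed in Section 2. The invariant fields are those in (\ref{vev}) and five
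others, $\bar S_{\bar\Phi'}$, $S_{\Phi'}$, $N_{C'}$, $\bar N_{\bar C'}$ and
$Y'_1$. These five have effective charges $2,3,3,3,4$. No term of $W$ consists
only of the fields in (\ref{vev}), since their effective charges are all
negative. Hence
\begin{equation}
W=\bar S_{\bar\Phi'}\,v\,f_1+S_{\Phi'}\,\bar v\,f_2+N_{C'}\,\bar w\,f_3
+\bar N_{\bar C'}\,w\,f_4+Y'_1Y_1f_5+\cdots,
\label{Wlin}
\end{equation}
where the omitted terms in the invariant fields contain at least two primed
fields. The charges fix
\begin{align}
f_1&=p_1(Z),\nonumber\\
f_j&=p_j(Z)+a_j\bar vv+b_j\bar ww\qquad(j=2,3,4),\label{f}\\
f_5&=p_5(Z)+l(Z)\,\bar vv+l'(Z)\,\bar ww+a_5Y_1^3 .\nonumber
\end{align}
Here $p_1$, $l$ and $l'$ are linear forms, $p_{2,3,4}$ are quadratic forms, and
$p_5$ is a cubic form. With the primed fields set to zero, all $F$-terms vanish
when $f_1=\cdots=f_5=0$.

These equations are homogeneous. For a canonical K\"ahler potential, the
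$D$-terms require $|v|=|\bar v|$, $|w|=|\bar w|$ and
\begin{equation}
\xi^2=\sum_k|Z_k|^2+|Y_1|^2+2|v|^2+2|w|^2 ,
\end{equation}
where $\xi^2$ is the Fayet--Iliopoulos parameter. This fixes the overall scale
$\ep\propto\xi$. For small $\ep$, higher K\"ahler terms move the solution along
its complexified gauge orbit and change the field normalizations by factors
$1+O(\ep)$. They do not change the rank of any mass matrix. We may therefore
set $Z_1=1$, $\bar v=v$ and $\bar w=w$. Five equations remain for the five
unknowns $u=(Z_2,Z_3,v,w,Y_1)$.

Next we show that a pair of doublets is massless for \emph{all} coefficients.
The $P$-even Higgs doublets have a $6\times6$ mass matrix. From Table I and
(\ref{rule}), the excesses of its entries are
\begin{equation}
\begin{array}{c|cccccc}
 &D_\Phi&\bar U_{\bar\Phi}&D_{\Phi'}&\bar U_{\bar\Phi'}&L_C&L_{C'}\\ \hline
U_\Phi&-3&-2&1&1^*&-13&-9\\
\bar D_{\bar\Phi}&-2&-6&2&-3&-14&-10\\
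U_{\Phi'}&1&2&5&5&-9&-5\\
\bar D_{\bar\Phi'}&1^*&-3&5&0&-11&-7\\
\bar L_{\bar C}&6&4&10&7&-2&2\\
\bar L_{\bar C'}&10&8&14&11&2&6
\end{array}
\label{excess}
\end{equation}
In the starred entries the excess can be balanced only by a single $Z_k$. The
only operators that contribute to them are
\begin{equation}
\sum_kp_1(Z_k,Z_{k+1},Z_{k+2})\,\Tr\bar\Phi'^{(k)}\Phi^{(k)} .
\label{slide}
\end{equation}
The coefficient of the $k=1$ term is $f_1$, which vanishes in the vacuum. Both
starred entries are thus exactly zero. The colored terms $k=2,3$ contain the
same linear form with permuted arguments, and they need not vanish.

The first two rows of the mass matrix now have nonzero entries only in the
column $D_{\Phi'}$. They are linearly dependent, so the rank is at most five.
By the nonrenormalization theorem this remains true to all orders in
perturbation theory.

To show that nothing else is massless, we use the reference superpotential
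\begin{align}
W_H={}&(Z_2+Z_3)\Tr\bar\Phi'\Phi
+\Tr\Phi'\big(z_2\bar\Phi-\bar\Phi\Phi\bar\Phi\big)\nonumber\\
&+\Tr C'\big\{(z_2+Z_1Z_2)\bar C-\bar C\Phi\bar\Phi-2\bar\Phi\Phi\bar C\big\}\nonumber\\
&+\Tr\bar C'\big\{(z_2+Z_1^2-\Tr\bar CC)C-\Phi\bar\Phi C-2C\bar\Phi\Phi\big\}\nonumber\\
&+Y'_1Y_1(z_3-Y_1^3)+z_5\Tr\bar\Phi'\Phi'+z_6\Tr\bar C'C'\nonumber\\
&+\tfrac12Y_1[\bar\Phi'\bar\Phi'\bar\Phi]+\text{cyclic}.
\label{WH}
\end{align}
It gives
\begin{gather}
f_1=Z_2+Z_3,\qquad f_2=z_2-v^2,\qquad f_3=z_2+Z_1Z_2-v^2,\nonumber\\
f_4=z_2+Z_1^2-v^2-w^2,\qquad f_5=z_3-Y_1^3 .
\end{gather}
These vanish at $u=(0,0,1,1,1)$. Their differentials there are $dZ_2+dZ_3$,
$-2dv$, $dZ_2-2dv$, $-2dv-2dw$ and $-3dY_1$, which are independent.

Thirteen gauge generators are broken, counting $U(1)_A$. We have already fixed
three of them. We fix the other ten by removing $N_\Phi$, $e^c_\Phi$, $e^c_C$
and the doublet $L_\Phi$, together with their conjugates in $\bar\Phi$ and
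$\bar C$. The remaining fields have the following masses, with the powers of
$\ep$ suppressed.
\begin{enumerate}
\item The five variables $u$ pair with the five primed fields in (\ref{Wlin})
through the nonsingular Jacobian. The fields $Y_{2,3}$ pair with $Y'_{2,3}$.

\item For each colored component, the mass matrix between $(\Phi,\Phi')$ and
$(\bar\Phi,\bar\Phi')$ is
$\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. So is the matrix
between $(C,C')$ and $(\bar C,\bar C')$.

\item For the colorless component in row $a$ and column $\alpha$, the latter
matrix is $\left(\begin{smallmatrix}0&s\\s&1\end{smallmatrix}\right)$ with
$s=1-\delta_{a3}-2\delta_{\alpha3}$. Thus $s=1,1,-1,-2$ for $U,D,L,S$. The $N$
components were counted in item 1, and $e^c_{C'}$ pairs with
$\bar e^c_{\bar C'}$ with unit mass.

\item The colorless $L$, $e^c$ and $N$ components of $\Phi'$ pair with those of
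$\bar\Phi'$ with unit mass.

\item The remaining doublets have the mass terms
\[
U_{\Phi'}(\bar U_{\bar\Phi}+\bar U_{\bar\Phi'})
+(\bar D_{\bar\Phi}+\bar D_{\bar\Phi'})D_{\Phi'}
\pm\bar D_{\bar\Phi'}\bar U_{\bar\Phi'} .
\]
This $3\times3$ matrix has determinant of modulus one. The doublets $U_\Phi$
and $D_\Phi$ do not appear.
\end{enumerate}
Exactly one pair of doublets is massless, as stated in (\ref{ref}).

We now prove the criterion of Section 2. Let $c$ denote the finitely many
coefficients that enter the quantities considered, and let ${\cal V}$ be the
set of pairs $(c,u)$ that solve $f_j=0$. Each $f_j$ contains a pure power of
$Z_1=1$ with its own coefficient. Solving for these five coefficients
identifies ${\cal V}$ with an affine space, whose dimension is the number of
coefficients. The Jacobian $\partial f/\partial u$ is nonsingular at the
reference point. The projection $(c,u)\mapsto c$ therefore covers an open set,
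and since it is a polynomial map it covers all generic $c$. Finally, a
polynomial that is nonzero somewhere on ${\cal V}$ vanishes only on a subset of
lower dimension. The projection of that subset lies in a proper algebraic set
of coefficients. This proves the criterion.

Apply the criterion to $vwY_1$, to the Jacobian, and to the mass determinants
found above. It follows that for generic coefficients the vacuum (\ref{vev})
exists and has exactly the MSSM as its massless spectrum. No relation among the
coefficients of (\ref{WH}) is needed.

The light doublets can be read from (\ref{excess}). The left null vector
combines the first two rows. In the right null vector, rows 2 and 4 remove
$D_{\Phi'}$ and $\bar U_{\bar\Phi'}$. Rows 3, 5 and 6 then fix the components
along $\bar U_{\bar\Phi}$, $L_{C'}$ and $L_C$. Using (\ref{scale}) and omitting
coefficients,
\begin{equation}
H_u=U_\Phi+\ep^2\bar D_{\bar\Phi},\qquad
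H_d=D_\Phi+\ep^2\bar U_{\bar\Phi}+\ep^6L_{C'}+\ep^{10}L_C .
\label{H}
\end{equation}
The main components have effective charges $-\frac13-\frac{22}{15}=-\frac95$
and $-\frac13+\frac{32}{15}=\frac95$, as used in (\ref{eff}).

\section{Coupling unification}

The cyclic symmetry gives one coupling $g$ at the cutoff. The VEVs cannot
correct the gauge kinetic functions at tree level, because no holomorphic
monomial in them is invariant. At one loop, in the $\overline{\rm DR}$ scheme
and below all superheavy masses,
\begin{equation}
\alpha_a^{-1}(\mu)=\alpha^{-1}(\Lambda)+\frac1{2\pi}
\Big(b_a\ln\frac\Lambda\mu-\sum_I\Delta b_{aI}\ln{\cal D}_I\Big),
\qquad{\cal D}_I=\frac{\det'M_I}{\prod M_{V_I}^2},
\label{rg}
\end{equation}
with $b_a=(33/5,1,-3)$. Here $\det'M_I$ is the product of the nonzero chiral
masses in the representation $I$, and $M_{V_I}$ are the vector masses in that
representation. The coefficients are
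\begin{equation}
\begin{array}{c|ccccc}
I&q&u^c&e^c&d^c&\ell\\ \hline
\Delta b_{1I}&1/5&8/5&6/5&2/5&3/5\\
\Delta b_{2I}&3&0&0&0&1\\
\Delta b_{3I}&2&1&0&1&0
\end{array}
\end{equation}
There are two massive vectors of type $e^c$, with masses $g|v|$ and $g|w|$. One
more, of type $\ell$, has mass $g(|v|^2+|w|^2)^{1/2}$.

To evaluate $\det'M_I$, delete the rows and columns of the main components of
the null vectors. Normalize the null vectors to the unit matrix on the deleted
components. By the Cauchy--Binet formula, $\det'M_I$ is the modulus of the
remaining minor times the square roots of the Gram determinants of the left and
right null vectors. For (\ref{light5}) and (\ref{H}) these factors are
$1+O(\ep)$. The Goldstone doublets $vL_\Phi+wD_C$ and their conjugates give
$1+|w/v|^2$. By (\ref{scale}), the power of $\ep$ in the minor is the sum of
the effective charges that were not deleted.

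We first add up the effective charges of all fields, matter and Higgs. The
contributions of $V$ cancel except for three ${\bf 27}$'s. Subtracting the
light matter fields (\ref{eff}) then gives
\begin{align}
{\bf 10}+\overline{\bf 10}:&\qquad
\frac{45}2+3\cdot\frac{11}{15}-\Big(8+\frac{27}{10}\Big)=14,\\
{\bf 5}+\bar{\bf 5}:&\qquad
3\cdot\frac{45}2+3\cdot\frac{-22+32-43}{15}-\Big(3+\frac9{10}\Big)=57 .
\end{align}
Each Goldstone pair has effective charge $-2$. Deleting it raises the exponent
by two, and this cancels against $M_V^2$ in (\ref{rg}). Deleting the Higgs pair
changes the exponent by $-m=0$. Therefore
\begin{equation}
{\cal D}_q\sim{\cal D}_{u^c}\sim{\cal D}_{e^c}\sim\ep^{14},\qquad
{\cal D}_{d^c}\sim{\cal D}_\ell\sim\ep^{57},
\end{equation}
and we obtain
\begin{equation}
\alpha_a^{-1}(\mu)=\alpha^{-1}(\Lambda)+\frac1{2\pi}
\Big(b_a\ln\frac\Lambda\mu+99\ln\frac1\ep+k_a+O(\ep)\Big).
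\label{main}
\end{equation}
The constants $k_a$ depend logarithmically on $g$ and on the order one
coefficients, but not on $\ep$. Up to these constants, the extrapolated MSSM
couplings meet at $\Lambda$, although the superheavy masses are spread over
many orders of magnitude.

For $\alpha_G^{-1}\simeq25$ and $\ep=0.35$, Eq.~(\ref{main}) gives
$\alpha^{-1}(\Lambda)\simeq8.5$, or $g\simeq1.2$. The theory thus has no
one-loop Landau pole below its cutoff.

To compare with earlier models, fix $\alpha_1$ and $\alpha_2$ at low energy.
The combination $5\alpha_1^{-1}-12\alpha_2^{-1}+7\alpha_3^{-1}$ is free of
$\alpha(\Lambda)$ and of the $b_a$ term. The superheavy fields therefore shift
the predicted strong coupling by
\begin{equation}
\delta\alpha_3^{-1}=\frac1{14\pi}\left(
\ln\frac{{\cal D}_q^{21}}{{\cal D}_{u^c}^{15}{\cal D}_{e^c}^6}
+9\ln\frac{{\cal D}_\ell}{{\cal D}_{d^c}}\right).
\end{equation}
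A model with expansion parameter $\lambda$ and $m\neq0$ has
${\cal D}_\ell/{\cal D}_{d^c}\sim\lambda^{-m}$. This produces a systematic
shift $(9m/14\pi)\ln(1/\lambda)$. For example, the spectrum of Ref.~\cite{MS}
has ${\cal D}_q\sim{\cal D}_{u^c}\sim{\cal D}_{e^c}\sim\lambda$,
${\cal D}_{d^c}\sim\lambda^3$ and ${\cal D}_\ell\sim\lambda^{23/2}$. The shifts
in Table III should be compared with $\alpha_3^{-1}(M_Z)\simeq8.5$.

\begin{center}
Table III. The part of $\delta\alpha_3^{-1}$ fixed by the charges
($\lambda=0.22$ in the first three rows).\\[2mm]
\begin{tabular}{|l|c|c|}
\hline
model&$m$&shift\\ \hline
$SU(3)^3$ model of Ref.~\cite{MS}&$-17/2$&$-2.6$\\
$SO(10)$ model with order one coefficients in Ref.~\cite{MT}&$-6$&$-1.9$\\
largest $m$ allowed by proton decay in Ref.~\cite{MY}&$-3$&$-0.9$\\
this model&$0$&$0$\\ \hline
\end{tabular}
\end{center}

The constants $k_a$ are not predicted by the symmetry, and they can be
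appreciable for other choices of coefficients. However, they no longer have a
large term to cancel. At the reference point $W_H+W_M$, every charged minor
used above has a coefficient of modulus one. There
${\cal D}_q={\cal D}_{u^c}=g^4{\cal D}_{e^c}$ and
${\cal D}_{d^c}=g^2{\cal D}_\ell$, so the full one-loop shift is
\begin{equation}
\delta\alpha_3^{-1}=\frac{3\ln g}{7\pi}\simeq0.03 .
\end{equation}

It remains to discuss proton decay, which excluded $m=0$ in Ref.~\cite{MY}. The
unbroken transformation $g_C=e^{2\pi i/9}$ acts on the MSSM fields as
$e^{2\pi iB/3}$, where $B$ is baryon number. It also leaves the instanton
vertices invariant. For $SU(3)_C$ and gravity, the phases of $X^{(2)}$ and
$X^{(3)}$ cancel, as do those of the singlets. For $SU(3)_L$ or $SU(3)_R$, the
three net ${\bf 27}$'s give nine zero modes, each with phase
$e^{\pm2\pi i/9}$, and their product is invariant. Every operator in the
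superpotential or the K\"ahler potential therefore obeys
\begin{equation}
\Delta B\equiv0\pmod 3 .
\end{equation}
Proton decay and neutron--antineutron oscillation are forbidden by operators of
any dimension, provided that supersymmetry breaking respects this symmetry. Up
to hypercharge, the symmetry is baryon triality, and together with $R$ it is
proton hexality \cite{hex}.

\section{Discussion and Summary}

We have constructed a trinified model in which all allowed operators are
present and the three $SU(3)$ couplings are equal by symmetry. For generic
coefficients it reduces to the MSSM. It satisfies the unification condition
$m=0$ exactly, has a stable proton, and gives fermion hierarchies and neutrino
masses of the observed order. This resolves the two difficulties of
Ref.~\cite{MS} described in the Introduction. It also shows that the tension of
Refs.~\cite{MY,MT} can be avoided without small coefficients.

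The model is larger than that of Ref.~\cite{MS}. It needs the discrete phases,
one $Z_2$, more Higgs fields and the pair $T,\bar T$. The lightest particle odd
under $PR$ is superheavy and stable, so inflation must dilute it along with the
topological defects. The vacuum studied here is not unique, and we have not
addressed how it is selected.

The statements about the massless spectrum hold to all orders in perturbation
theory. The unification analysis is at one loop, as in Refs.~\cite{MS,MY,MT}.
Since $\alpha(\Lambda)\simeq0.12$ and $\ep\simeq0.35$ are only moderately
small, a precise value of $\alpha_3(M_Z)$ would require two-loop terms, the
K\"ahler corrections and the superpartner spectrum. Table II gives estimates
and is not a fit.

The two $SU(3)^3$ models can be distinguished experimentally. That of
Ref.~\cite{MS} leads one to expect $p\to e^+\pi^0$ with a lifetime of
$10^{34}$--$10^{35}$ years. An observation of proton decay in any channel would
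exclude the present model.

\end{document}
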